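\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\rpk}{rpk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\re}{Re}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{A classification of the subalgebras of Solomon's descent algebra based on pattern counts}
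\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grouping permutations by their number of descents, peaks or alternating runs gives subalgebras of the symmetric group algebra. We prove a converse. Consider any finite list of linear combinations of consecutive up-down pattern counts, with arbitrary corrections near the two ends, and assume that it takes unboundedly many values. If its class sums span an algebra for infinitely many $n$, then it is equivalent to one of exactly ten statistics. In particular, the algebra is either the Eulerian algebra or a subalgebra of the alternating run algebra of Josuat-Verg\`es and Pang.
\end{abstract}

\section{Introduction}

The {\it up-down word} of a permutation $\sigma\in\Sn$ has the letter $U$ in position $i$ if $\sigma_i<\sigma_{i+1}$, and the letter $D$ otherwise. For example, the word of $25413768$ is $UDDUUDU$. Many classical statistics count factors of this word: descents are occurrences of $D$, peaks of $UD$, valleys of $DU$, and double descents of $DD$.

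Let us say that a statistic {\it gives an algebra} in degree $n$ if the sums of the permutations in its classes span a subspace of $\QQ[\Sn]$ closed under multiplication. Solomon \cite{solomon} discovered that the descent set has this property. So does the number of descents. The resulting Eulerian algebra $\mathcal{E}_n$ underlies both the Hodge decomposition of Hochschild homology \cite{loday} and the analysis of the riffle shuffle \cite{bayerdiaconis}. After Nyman's theorem on peak sets \cite{nyman}, the numbers of peaks and of left peaks were added to the list \cite{abn,petersen,schocker}. Doyle and Rockmore \cite{doyle} found two more algebras by counting alternating runs. Josuat-Verg\`es and Pang \cite{jvp} then placed these peak and run algebras in a single algebra $\mathcal{W}^\pm_n$ of dimension $2n-2$, obtained by recording the number of alternating runs and the direction of the first one.

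These examples were found one at a time, and they raise the question of which other statistics give algebras. The negative results we know of concern individual statistics, such as the number of right peaks \cite{petersen} or the pair $(\pk,\des)$ \cite{gesselzhuang}.

Our goal is to answer this question for all the unbounded statistics that count factors of the up-down word. We allow any finite number of patterns of any length, any linear combinations of their counts, and any corrections depending on a bounded number of letters at the two ends. Theorem~\ref{main} states that if such a statistic gives an algebra for infinitely many $n$, then it is equivalent to one of
\begin{equation}\label{list}
\begin{gathered}
\des,\qquad \pk,\qquad \val,\qquad \lpk,\qquad \run,\\
(\pk,\val),\qquad (\pk,\lpk),\qquad (\val,\lpk),\qquad (\run,\lpk),\qquad (\pk,\val,\lpk).
\end{gathered}
\end{equation}
Here $\val$, $\lpk$ and $\run$ count valleys, left peaks and alternating runs. Thus $\mathcal{E}_n$ and $\mathcal{W}_n^\pm$ are the only two maximal algebras of this kind.

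The difficulty is that a linear combination of long patterns leaves much room for cancellation, so it is hard to point at a product that fails. We argue globally instead. The theorem is stated precisely in Section~\ref{sec:statement}. In Section~\ref{sec:pressure} we attach to the statistic a power series, its pressure, and show that closure under multiplication forces the coefficients of this series to satisfy the same relations as their leading terms. In Section~\ref{sec:hyper} we deduce that a hypersurface defined by a transcendental equation is algebraic. With a theorem of P\'olya on linear recurrences, this leaves only descents and peaks. Section~\ref{sec:ends} determines the corrections at the ends by a combinatorial argument, based on the multiplication rule of \cite{jvp,petersen}.

\section{Preliminaries}

\subsection{Notations}

Let $y_i(\sigma)$ be $1$ if $\sigma_i<\sigma_{i+1}$ and $0$ otherwise, and let $y_U=\prod_{i\in U}y_i$ for $U\subseteq[n-1]$. Then $\pk=\sum_i y_i(1-y_{i+1})$, and
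\begin{gather*}
\val=\pk+y_{n-1}-y_1,\qquad \lpk=\pk+1-y_1,\qquad \rpk=\pk+y_{n-1},\\
\run=\pk+\val+1=\lpk+\rpk .
\end{gather*}
We identify a function $g$ on $\Sn$ with $\sum g(\sigma)\sigma$. Juxtaposition denotes the pointwise product, and $*$ the product of the group algebra. Subalgebras need not contain the identity. Two statistics are {\it equivalent} if they have the same classes for all large $n$.

A {\it type} is a partition $\lambda$ without parts equal to $1$. Types form a free commutative monoid under union, which we write additively. We denote by $|\lambda|$ the sum of the parts and by $\ell(\lambda)$ their number, and put $d(\lambda)=|\lambda|-\ell(\lambda)$. The type $\lambda(U)$ of a set $U$ has a part $k$ for each maximal interval of $U$ with $k-1$ elements, so that $d(\lambda(U))=\#U$. For any sequence $(c_k)$ we write $c_\lambda=\prod_i c_{\lambda_i}$. The one exception is $z_\lambda$, which is as usual the order of the centralizer of a permutation of cycle type $\lambda$.

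\subsection{The descent algebra}

The $y_U$ form a basis of the descent algebra $\mathcal{D}_n$. In the notation of \cite{gelfand} we have $y_U=S^I$, where $I$ is the composition with descent set $[n-1]\setminus U$. The {\it degree} of an element is its degree as a multilinear polynomial in the $y_i$.

Let $h_k$ and $p_k$ be the complete and power sum symmetric functions. We set $p_1=1$, and define the commutative image by
\[
\Gamma(y_U)=h_{\lambda(U)}\in\QQ[p_2,p_3,\dots].
\]
The constant term $\Gamma_0(g)$ of $\Gamma(g)$ is the mean of $g$ on $\Sn$.

Let $M_J$ be the monomial quasisymmetric functions, and let $O=\mathrm{QSym}/(M_1-1)$. Each homogeneous component of $\mathrm{QSym}$ embeds in $O$, and $O$ is the increasing union of the images. So the pairing $\langle S^I,M_J\rangle=\delta_{I,J}$ defines $\langle g,x\rangle$ for $x\in O$ and $g\in\mathcal{D}_n$, as soon as $n$ is large. Writing $\pi_k=M_k$, we have
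\begin{equation}\label{theta}
\langle g,\pi_\lambda\rangle=(n-|\lambda|)!\;z_\lambda\,[p_\lambda]\,\Gamma(g).
\end{equation}

If $U$ is an interval with $k-1$ elements, identify it with $[k-1]$ and put
\[
\rho(y_U)=\sum_{U'\subseteq U}M_{J(U')}\,y_{U'},
\]
where $J(U')$ is the composition of $k$ with descent set $U\setminus U'$. For a general $U$, take the product over its maximal intervals. The multiplication rule of $\mathcal{D}_n$ \cite{garsia,gelfand} can then be written
\begin{equation}\label{rule}
g*G=(\langle g,\cdot\rangle\otimes\mathrm{id})\,\rho(G).
\end{equation}
We need three properties of $\rho$.
\begin{itemize}
\item[(P1)] $\rho(y_U)=\pi_{\lambda(U)}\,y_U+$ terms of lower degree.
\item[(P2)] $\Gamma\rho(G)$ is obtained from $\Gamma(G)$ by the substitution $p_k\mapsto\pi_kp_k$. This is the Cauchy identity.
\item[(P3)] $\rho$ and $\Gamma$ are compatible with translations, and are multiplicative on polynomials whose sets of variables are at distance at least $2$.
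\end{itemize}

\subsection{The Eulerian and run algebras}

Let $B_k=\binom{n+k-1-\des}{n}$. These elements span $\mathcal{E}_n$ and satisfy $B_k*B_l=B_{kl}$ \cite{bayerdiaconis,loday}.

Let $V_k^+(\sigma)$ be the number of ways to cut $\sigma$ into $k$ possibly empty factors that are alternately increasing and decreasing, the first being increasing. Define $V_k^-$ likewise, with a decreasing first factor. The following facts come from \cite[Section~4]{jvp}, see also \cite{petersen}.
\begin{itemize}
\item[(R1)] For odd $k$, $V_k^+$ is a function of $\lpk$ and $V_k^-$ is the same function of $\rpk$. For even $k$, $V_k^+$ is a function of $\val$ and $V_k^-$ is the same function of $\pk$.
\item[(R2)] $V_k^\varepsilon(\sigma)=0$ if $\run(\sigma)>k$. If $\run(\sigma)=k$, then $V_k^\varepsilon(\sigma)$ is $2^{k-1}$ when the first run has direction $\varepsilon$, and $0$ otherwise.
\item[(R3)] $V_k^\varepsilon*V_l^{\varepsilon'}$ equals $V_{kl}^{\varepsilon}$ for even $k$, and $V_{kl}^{\varepsilon\varepsilon'}$ for odd $k$.
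\end{itemize}

\subsection{Linear recurrences}

The following theorem is due to P\'olya over $\QQ$, to Benzaghou over number fields, and to B\'ezivin in general. See \cite[Theorem~1.1]{bell}.

\begin{theo}\label{polya}
Let $(a_k)$ be a sequence in a field that eventually satisfies a linear recurrence with constant coefficients. Suppose its nonzero terms lie in a finitely generated multiplicative group. Then there is $M\geq1$ such that, on each residue class modulo $M$, the sequence is eventually geometric or eventually zero.
\end{theo}

\section{The classification of local statistics}\label{sec:statement}

\begin{defi}
A {\it shape} is a finite set $S$ of integers with minimum $0$. Let $N_S=\sum_i y_{S+i}$, summed over the translates of $S$ contained in $[n-1]$. An {\it end function} is a function of $y_1,\dots,y_r,y_{n-r},\dots,y_{n-1}$ for some $r$, given by a rule independent of $n$. A {\it local statistic} is a function
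\begin{equation}\label{local}
\st=\sum_S c_SN_S+\psi+cn
\end{equation}
with values in a finite-dimensional $\QQ$-vector space, where the sum is finite and $\psi$ is an end function. Its {\it bulk part} is $\sum c_SN_S$. It is {\it unbounded} if its bulk part is nonzero, that is, if its number of values on $\Sn$ is unbounded.
\end{defi}

The number of occurrences of any given factor in the up-down word is a local statistic, as one sees by expanding a product of terms $y_i$ and $1-y_i$. Tuples and real linear combinations of local statistics are local.

\begin{theo}\label{main}
An unbounded local statistic gives an algebra for infinitely many $n$ if and only if it is equivalent to one of the ten statistics in \eqref{list}.
\end{theo}

The sufficiency follows from known results. By \cite{jvp}, the statistics $\pk$, $\lpk$, $\run$, $(\val,\lpk)$, $(\run,\lpk)$ and $(\pk,\val,\lpk)$ give the algebras denoted there $\mathcal{P}$, $\mathcal{P}^\circ$, $\mathcal{W}$, $\mathcal{W}^\circ$, $\mathcal{C}$ and $\mathcal{W}^\pm$, and the first five are commutative. Conjugating $\mathcal{P}$ and $\mathcal{W}^\circ$ by $\omega=n\cdots21$ accounts for $\val$ and $(\pk,\lpk)$. The pair $(\pk,\val)$ gives the left ideal $\{x\in\mathcal{W}^\pm: x*\omega=x\}$, which is noncommutative by (R3). So the theorem has the following consequence.

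\begin{coro}
Fix an unbounded local statistic. If it gives an algebra in a large enough degree $n$, this algebra is $\mathcal{E}_n$ or a subalgebra of $\mathcal{W}_n^\pm$. It is commutative unless the statistic determines both $\pk$ and $\val$.
\end{coro}

\begin{rema}
Neither hypothesis can be dropped. By \eqref{rule}, the bounded statistic $(y_1,\dots,y_r)$ gives a left ideal of $\mathcal{D}_n$ for every $r$. The statistic $y_1+y_3+y_5+\cdots$, which is not local, also gives a left ideal, because $\rho(2y_i-1)=\pi_2(2y_i-1)$. The theorem makes no claim on statistics that record or weight positions, such as the peak set or the major index, nor on patterns that the descent set does not determine.
\end{rema}

\subsection{The scheme of proof}

From now on, $\st$ is an unbounded local statistic that gives an algebra for all $n$ in an infinite set $I$. We may assume $c=0$ in \eqref{local}.

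Choose linear forms $f_1,\dots,f_s$ in $\st$ whose bulk parts $v_1,\dots,v_s$ are a basis for the bulk parts of all such forms. Let $d_j$ be the degree of $v_j$, and $\bar v_j$ its component of degree $d_j$. We choose the basis so that the $\bar v_j$ are linearly independent. Let $\Omega=\sum_S\ZZ c_S$, and let $\kappa$ be the class of $\psi$ modulo $\Omega$. Then $\st$ is equivalent to $(\kappa,f_1,\dots,f_s)$. The main step is the following.

\begin{prop}\label{bulk}
We have $s=1$, and $v_1$ is proportional to $N_{\{0\}}$ or to $N_{\{0\}}-N_{\{0,1\}}$.
\end{prop}

These are the bulk parts of $-\des$ and $\pk$. The proposition is proved in Sections~\ref{sec:pressure} and~\ref{sec:hyper}, and the theorem is deduced from it in Section~\ref{sec:ends}.

\subsection{Polynomials in pattern counts}

To treat all degrees at once, fix a nonprincipal ultrafilter on $I$. The words ``almost all $n$'' refer to it. Let $K$ be the corresponding ultrapower of $\QQ$, a field that contains $n$. Let $\cU$ be the algebra of end functions with coefficients in $K$, and let $\cL=\cU[N_S: S \text{ a shape}]$. An element of $\cL$ defines an element of $\mathcal{D}_n$ for almost all $n$.

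\begin{lemm}\label{degree}
The $N_S$ are algebraically independent over $\cU$. If $N_S$ has weight $\#S$, the degree of an element of $\cL$ is at least the largest weight of its monomials.
\end{lemm}

\begin{proof}
Fix the variables near the ends so that some monomial of largest weight keeps a nonzero coefficient. Among these monomials, take one with the most factors. Let $U$ be a union of distant translates of its shapes, away from the ends. A monomial contributing to $y_U$ must partition $U$ into translates of its own shapes, since its weight is at most $\#U$. Each of these lies within one of the distant translates, so by maximality the monomial is the chosen one. Thus $y_U$ has a nonzero coefficient.
\end{proof}

Let $\cA$ be the set of elements of $\cL$ that are functions of $\st$ for almost all $n$. Let $\cU_0\subseteq\cU$ consist of the functions of $\kappa$.

\begin{lemm}\label{structure}
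We have $\cA=\cU_0[f_1,\dots,f_s]$.
\end{lemm}

\begin{proof}
One inclusion is clear. Let $G\in\cA$. Choose $r$ so that $G$ and $\st$ involve only shapes in $[0,r-1]$ and $r$ variables at each end. Let $N$ be the vector of the corresponding $N_S$. For each value $e$ of the end variables, we have $G=G_e(N)$ and $\st=c(N)+\psi(e)$, with $G_e$ polynomial and $c$ linear.

Insert isolated copies of the shapes, as sets of ascents, in a long decreasing stretch. Their effect on $N$ is given by a unitriangular integer matrix. So for large $n$, the vector $N$ takes all integer values in an arbitrarily large cube, which can be chosen independently of $e$.

Suppose $c(x)+\psi(e)=c(x')+\psi(e')$ for integer vectors $x,x'$. Then $G_e(x+u)=G_{e'}(x'+u)$ for all $u$ in a large cube, hence identically. So $G_e$ is invariant under $\ker c$ and is a polynomial in $f_1,\dots,f_s$, and this polynomial depends only on $\kappa(e)$.
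\end{proof}

\section{The pressure of a statistic}\label{sec:pressure}

\subsection{Cumulants}

Let $w$ be a linear combination of scalar local statistics, with indeterminate coefficients. We use the cumulant expansion, as in statistical mechanics. The terms of $\log\rho(e^w)$ are sums of joint cumulants, with respect to $\rho$, of monomials of $w$. By (P3), such a cumulant vanishes when the monomials split into two groups at distance at least $2$. The remaining ones involve variables that lie in a window of bounded length or near the ends. Hence each coefficient of $\log\rho(e^w)$ is a local statistic with values in $O$.

The coefficients of the series $e^w$ span $\cL$, so $\rho$ maps $\cL$ to $O\otimes\cL$. The same argument applied to $\Gamma$ gives, coefficientwise for large $n$,
\begin{equation}\label{pressure}
\log\Gamma(e^w)=n\,\mathbf{F}(w)+\mathbf{C}(w),\qquad \mathbf{F}(w)=\sum_\lambda\mathbf{F}_\lambda(w)\,p_\lambda ,
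\end{equation}
with $\mathbf F$ and $\mathbf C$ independent of $n$. For $\lambda\neq\emptyset$, the coefficient $\mathbf{F}_\lambda(w)$ is a power series in the bulk coefficients $w_S$ of $w$. Substituting $\partial/\partial N_S$ for $w_S$ gives an operator $\partial_\lambda$ on $\cL$ such that $\partial_\lambda e^w=\mathbf{F}_\lambda(w)e^w$.

\begin{lemm}\label{commute}
We have $\partial_\lambda\circ\rho=\pi_\lambda\,\rho\circ\partial_\lambda$.
\end{lemm}

\begin{proof}
Write $\rho(e^w)=e^{w'}$. Apply $\Gamma$, take logarithms, and compare the coefficients of $np_\lambda$ using (P2). We get $\mathbf{F}_\lambda(w')=\pi_\lambda\mathbf{F}_\lambda(w)$, which is the claim applied to $e^w$.
\end{proof}

Now let $f=\sum t_jf_j$, with bulk part $v=\sum t_jv_j=\sum v_SN_S$. We call $F=\mathbf{F}(f)=\sum F_\lambda(t)p_\lambda$ the {\it pressure}, and we put $C=\mathbf{C}(f)$, $Y=e^F$ and $Y_0=e^{F_\emptyset}$. Let $\Lambda$ be the monoid generated by the types $\lambda$ with $F_\lambda\ne0$. On $\cA$, the operator $\partial_\lambda$ acts as $F_\lambda(\partial/\partial f_1,\dots,\partial/\partial f_s)$.

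\begin{lemm}\label{variance}
The Hessian of $F_\emptyset$ at $t=0$ is positive definite.
\end{lemm}

\begin{proof}
We must show that for real $t\neq0$ the variance of $v$ on $\Sn$ grows linearly. Realize $\sigma$ as the relative order of independent uniform variables. Cut $[n]$ into blocks of a large fixed length, and condition on the even blocks. The odd blocks then contribute independently to $v$. With probability bounded below, the two neighbours of an odd block form a single decreasing sequence. The odd block can then create no ascent, or exactly one translate of a smallest shape $S$ with $v_S\neq0$, so its contribution is not constant.
\end{proof}

\subsection{Transfer matrices}\label{sec:transfer}

The next computation is a matrix form of the run theorem, compare \cite{zhuang}. Choose $r$ so that the shapes of $v$ lie in $[0,r-1]$. For $b\in\{0,1\}$, define a matrix $A_b$ indexed by $\{0,1\}^r$ as follows. Row $u_1\cdots u_r$ has a single nonzero entry, in column $u_2\cdots u_rb$. This entry is $\exp\sum v_S$, summed over the shapes whose translate ending at the last letter of $u_2\cdots u_rb$ covers only ones. If $\mathbf e$ is the basis vector of the zero word and $\mathbf 1$ is the vector of ones, then
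\[
e^v=\mathbf e^T\prod_{i=1}^{n-1}(A_0+y_i\Delta)\,\mathbf 1,\qquad \Delta=A_1-A_0 .
\]
We have $A_0\mathbf 1=\mathbf 1$ and $\det(1-zA_0)=1-z$, and $\det(1-zA_1)$ has degree $1$.

We now need power sums without the normalization $p_1=1$, and we call them $x_k$. Put
\begin{equation}\label{det}
H(u)=\sum_{k\ge0}h_ku^k=\exp\sum_{k\geq1}\frac{x_ku^k}{k},\qquad
X=\sum_{k\geq1}h_k\Delta^{k-1}A_0,\qquad D(x)=\det(1-X).
\end{equation}
Expanding the product gives
\[
1+\sum_{n\geq1}\Gamma(e^v)z^n=\mathbf e^T(1-X)^{-1}\mathbf 1\qquad\text{at } x_k=p_kz^k.
\]
Replacing $v$ by $f$ only affects the first and last few matrices. The generating function is then still an entire function of $t$, $z$ and any finite number of the $p_k$, divided by $D$.

At $t=0$ we have $\Delta\mathbf 1=0$, and every product of $r$ matrices $A_b$ has image $\CC\mathbf 1$. So $\Delta$ is nilpotent and $D=1-z$ at $t=0$. Comparing with \eqref{pressure}, the simple zero of $D$ near $z=1$ is $1/Y$:
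\begin{equation}\label{root}
D(Y^{-1},\,p_2Y^{-2},\,p_3Y^{-3},\dots)=0 .
\end{equation}
Moreover $e^C$ is read from the residue. Hence $F$ and $C$, restricted to finitely many $p_k$, are analytic near $(t,0)$ for all $t$ in a fixed ball around $0$.

Give $t_j$ the weight $d_j$. The coefficient of $y_U$ in $e^v$ has only terms of weight at least $\#U$. Also, $h_k-p_k/k$ involves only $p_\lambda$ with $d(\lambda)<k-1$. So $F_\lambda$ has only terms of weight at least $d(\lambda)$. Let $\bar F_\lambda\in\QQ[t]$ be its part of weight exactly $d(\lambda)$, and let $\bar Y=\exp\sum\bar F_\lambda p_\lambda$.

\begin{lemm}\label{top}
There is a polynomial $\bar D$ in finitely many (possibly infinite) linear combinations of the $x_k$, all with coefficients in $\QQ[t]$, such that
\[
\bar D(z,0,0,\dots)=1-z\qquad\text{and}\qquad \bar D(\bar Y^{-1},p_2\bar Y^{-2},p_3\bar Y^{-3},\dots)=0.
\]
\end{lemm}

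\begin{proof}
Keeping the terms of weight $d(\lambda)$ in each coefficient of $p_\lambda$ is a ring morphism on the series considered. It sends $\Gamma(e^v)$ to $\sum_U\bar G(U)\prod_{k\in\lambda(U)}p_k/k$. Here $\bar G(U)$ counts the partitions of $U$ into translates of shapes, each shape being weighted by its coefficient in $\sum t_j\bar v_j$.

Read such a partition from left to right, recording which of the next $r$ positions are already covered. This gives a transfer matrix $\bar\Delta$ for positions in $U$ and a matrix $\bar A_0$ for the others, with $\det(1-z\bar A_0)=1-z$. The argument that gave \eqref{root} applies to $\bar D=\det\big(1-\sum_k\frac{x_k}{k}\bar\Delta^{k-1}\bar A_0\big)$.
\end{proof}

Observe that $D$ involves exponentials of the $x_k$, while $\bar D$ is a polynomial.

We fix a small real vector $\tau$ such that evaluation at $t=\tau$ is injective on the ring generated over $\overline\QQ$ by the coefficients of $F$ and $C$. This is possible because the ring is countable. By Lemma~\ref{variance}, we have $Y_0(\tau)\neq1$.

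\subsection{A nonvanishing lemma}

The following lemma rules out systematic cancellations. It is in the spirit of \cite{dvdk}, but more elementary.

\begin{lemm}\label{nonvanishing}
Let $\Phi$ be analytic near $0\in\CC^N$ with $\Phi(0)=0$, and let $\Sigma$ be the monoid generated by its exponents. Let $R\neq0$ be a polynomial in $n$ whose coefficients are analytic near $0$ and have their exponents in the group $\ZZ\Sigma$. Then for some positive integer $n$, the series $Re^{n\Phi}$ has a nonzero coefficient at an element of $\Sigma$.
\end{lemm}

\begin{proof}
We may assume $\Phi\neq0$. Order its exponents by increasing scalar product with a positive vector $a$ having rationally independent coordinates. Let $\nu_1,\dots,\nu_m$ be the exponents that are not in the linear span of the earlier ones. Let $\mathbb T_x$ be the torus with radii $e^{x_k}$, and let $M(x)$ be the maximum of $\re\Phi$ on it. Take for $x$ a large negative multiple of $a$. Then on $\mathbb T_x$, the term of $\Phi$ with exponent $\nu_i$ exceeds in modulus the sum of the moduli of all later terms, for each $i$.

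The leading coefficient of $R$ does not vanish on any open subset of $\mathbb T_x$. So the maximum of $|Re^{n\Phi}|$ on $\mathbb T_x$ is $e^{nM(x)+o(n)}$. By Cauchy's estimate on a larger torus, only exponents of size $O(n)$ matter. Hence $Re^{n\Phi}$ has a term of exponent $\mu_n=O(n)$ whose modulus on $\mathbb T_x$ is $e^{nM(x)+o(n)}$. Let $u$ be a limit point of $\mu_n/n$. Cauchy's estimate gives
\begin{equation}\label{subgradient}
M(x')\geq M(x)+u\cdot(x'-x)\qquad\text{for $x'$ near $x$.}
\end{equation}

We claim that $u$ is in the relative interior of the cone spanned by $\Sigma$. Otherwise, some real vector $\xi$ satisfies $\xi\cdot u\leq 0$ and is nonnegative but not identically zero on $\Sigma$. By \eqref{subgradient}, for small $\epsilon>0$ there is $q\in\mathbb T_x$ with $\re\Phi(qe^{-\epsilon\xi})\geq M(x)$. The Dirichlet series
\[
\Phi(qe^{-z\xi})=\sum_\nu\Phi_\nu q^\nu e^{-z\,\xi\cdot\nu}
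\]
converges absolutely on $\re z\geq0$, and has real part at most $M(x)$ on the imaginary axis. By the maximum principle, it is constant. Now take the first $i$ with $\xi\cdot\nu_i\neq0$. All earlier exponents are orthogonal to $\xi$, so the coefficient of $e^{-z\,\xi\cdot\nu_i}$ is nonzero by the choice of $x$. This contradiction proves the claim.

So $u$ is a combination, with positive coefficients, of finitely many elements of $\Sigma$ that generate $\ZZ\Sigma$. Along a subsequence, $\mu_n\in\ZZ\Sigma$ is a combination of them whose coefficients tend to infinity. Rounding these coefficients shows that $\mu_n\in\Sigma$ eventually.
\end{proof}

\subsection{Consequences of closure under multiplication}

For a $\QQ$-linear map $\gamma:O\to K$, let $T_\gamma=(\gamma\otimes\mathrm{id})\rho$, an operator on $\cL$. Let $\cS$ be the set of $\gamma$ such that $T_\gamma\cA\subseteq\cA$. By \eqref{rule}, our hypothesis on $\st$ implies that
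\[
\langle g,\cdot\rangle\in\cS\qquad\text{for all } g\in\cA .
\]

\begin{lemm}\label{twist}
If $\gamma\in\cS$ and $\nu\in\Lambda$, then the map $\gamma^\nu:x\mapsto\gamma(\pi_\nu x)$ is in $\cS$.
\end{lemm}

\begin{proof}
We may assume $\nu\neq\emptyset$ and $F_\nu\neq0$. A nonzero differential operator with constant coefficients is surjective on polynomials, so $\partial_\nu\cA=\cA$ by Lemma~\ref{structure}. By Lemma~\ref{commute}, we have $T_{\gamma^\nu}\partial_\nu=\partial_\nu T_\gamma$.
\end{proof}

Write $\lambda\approx\mu$ if $\gamma(\pi_\lambda)=\gamma(\pi_\mu)$ for all $\gamma\in\cS$. Let $E=\sum_{k\geq2}kp_k\,\partial/\partial p_k$, and put
\[
b_1=1-EF,\qquad b_k=k\,\partial F/\partial p_k\quad(k\geq2).
\]

\begin{prop}\label{relations}
Let $\lambda\in\Lambda$ and $\mu\approx\lambda$. Then $d(\mu)\leq d(\lambda)$, and $b_\mu\neq0$ in case of equality. If also $\mu\in\Lambda$, then
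\[
d(\mu)=d(\lambda)\qquad\text{and}\qquad b_\lambda/b_1^{\ell(\lambda)}=b_\mu/b_1^{\ell(\mu)} .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{twist}, we have $\langle e^f,\pi_{\lambda+\nu}\rangle=\langle e^f,\pi_{\mu+\nu}\rangle$ for all $\nu\in\Lambda$. Let $m=\max(|\lambda|,|\mu|)$, and define $R_\lambda$ by
\[
R_\lambda\,e^{nF}=\prod_{j=|\lambda|}^{m-1}(n-j-E)\ \prod_i\Big(\lambda_i\frac{\partial}{\partial p_{\lambda_i}}\Big)\,e^{nF+C}.
\]
Define $R_\mu$ in the same way. By \eqref{theta},
\[
\langle e^f,\pi_{\lambda+\nu}\rangle=(n-m-|\nu|)!\;z_\nu\,[p_\nu]\,R_\lambda e^{nF}.
\]
So the coefficients of $(R_\lambda-R_\mu)e^{nF}$ vanish on $\Lambda$. At each order in $t$ these are polynomial identities in $n$, so they hold for all $n$. We evaluate them at $t=\tau$.

The series $R_\lambda$ is a polynomial in $n$ of degree at most $m-d(\lambda)$, and its coefficient of $n^{m-d(\lambda)}$ is $b_1^{m-|\lambda|}b_\lambda e^C$. The same holds for $\mu$. Since $\lambda\in\Lambda$, the series $b_1^{m-|\lambda|}b_\lambda$ is nonzero and has its exponents in $\ZZ\Lambda$.

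Suppose that one of the conclusions fails. Then the leading coefficient of $R_\lambda-R_\mu$ is $be^C$, where $b\neq0$ has its exponents in $\ZZ\Lambda$. Set $p_k=0$ for $k>N$, with $N\geq m$ so large that $b$ remains nonzero. Let $\Sigma$ be the monoid generated by the remaining exponents of $F$. It contains every element of $\Lambda$ with parts at most $N$, so the exponents of $b$ are now in $\ZZ\Sigma$.

Let $R$ be the part of $R_\lambda-R_\mu$ with exponents in $\ZZ\Sigma$. It is nonzero, because $e^C$ has a nonzero constant term. The coefficients of $Re^{nF}$ vanish on $\Sigma$, and this contradicts Lemma~\ref{nonvanishing} for $\Phi=F-F_\emptyset$.
\end{proof}

\begin{prop}\label{iso}
The families $(F_\lambda)_{\lambda\ne\emptyset}$ and $(\bar F_\lambda)_{\lambda\ne\emptyset}$ satisfy the same polynomial relations over $\QQ$. Moreover, in a relation between the nonzero $F_\lambda$, the monomials whose total type lies in a given class of $\approx$ sum to zero.
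\end{prop}

\begin{proof}
If $F_\lambda=0$ then $\bar F_\lambda=0$, so we only consider polynomials $Q$ in variables indexed by the other types. Let $\varphi_Q=\Gamma_0\circ Q(\partial)$, a linear form on $\cA$. For $u\in\cU_0$ we have $\varphi_Q(ue^f)=Q(F)\,\Gamma_0(ue^f)$. Hence $\varphi_Q=0$ if and only if $Q(F)=0$.

Write $Q=\sum_cQ_c$ according to the class $c$ of the total type of the monomials. These types are in $\Lambda$, so $d$ takes a single value $d(c)$ on each class, by Proposition~\ref{relations}. By (P2) we have $\Gamma_0T_\gamma=\gamma(1)\Gamma_0$. With Lemma~\ref{commute}, this gives
\begin{equation}\label{eigen}
\varphi_{Q_c}\circ T_\gamma=\gamma(\pi_c)\,\varphi_{Q_c}\qquad(\gamma\in\cS),
\end{equation}
where $\gamma(\pi_c)$ is the common value of $\gamma(\pi_\lambda)$ for $\lambda\in c$. Distinct classes have distinct systems of eigenvalues. So if a sum of forms $\varphi_{Q_c}$ vanishes on a subspace stable under all these $T_\gamma$, each of them vanishes there.

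Suppose $Q(F)=0$. Then each $Q_c(F)$ is zero, which is the second assertion. Taking the part of weight $d(c)$ gives $Q_c(\bar F)=0$, so $Q(\bar F)=0$.

Conversely, suppose $Q(\bar F)=0$. By homogeneity, we may assume that all the $d(c)$ equal the same integer $d$. Then $Q(F)$ has only terms of weight greater than $d$. By Lemma~\ref{degree} and the choice of the $f_j$, the operator $Q(\partial)$ kills the space $\cA_{\leq d}$ of elements of degree at most $d$. This space is stable, so each $\varphi_{Q_c}$ vanishes on it.

We show by induction on the degree that $\varphi_{Q_c}$ vanishes on all of $\cA$. Let $G\in\cA$ have degree $e>d$. By Proposition~\ref{relations}, for each type $\mu$ with $d(\mu)=e$ there is $\gamma_\mu\in\cS$ with $\gamma_\mu(\pi_\mu)\neq\gamma_\mu(\pi_c)$. By (P1), the element
\[
G'=\prod_{d(\mu)=e}\big(T_{\gamma_\mu}-\gamma_\mu(\pi_\mu)\big)\,G
\]
of $\cA$ has degree less than $e$, whatever the order of the factors. By \eqref{eigen}, $\varphi_{Q_c}(G')$ is $\varphi_{Q_c}(G)$ times a nonzero scalar. So $\varphi_{Q_c}(G)=0$, and we conclude that $Q(F)=0$.
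\end{proof}

\section{Reduction to descents and peaks}\label{sec:hyper}

In this section $t=\tau$, until Subsection~\ref{sec:finish}.

\subsection{An algebraic hypersurface}

By Proposition~\ref{iso}, the assignment $\bar F_\lambda\mapsto F_\lambda(\tau)$ for $\lambda\neq\emptyset$ is an injective ring morphism. It extends to an embedding of the field $\QQ(t)$ in $\CC$, which sends $\bar Y$ to $Y/Y_0$. Apply this embedding to $\bar D$, and replace $x_k$ by $Y_0^kx_k$. The resulting polynomial restricts to $1-Y_0z$ on the first axis. So it has an irreducible factor $P$ such that
\begin{equation}\label{P}
P(z,0,0,\dots)=1-Y_0z,\qquad P(Y^{-1},p_2Y^{-2},p_3Y^{-3},\dots)=0 ,
\end{equation}
the other factors being nonzero constants on that axis.

Let $m=2^r$ be the size of $\Delta$, and let $\delta_1,\delta_2,\dots$ be its distinct nonzero eigenvalues. By the Jordan decomposition, $D$ is a polynomial of degree at most $m$ in the {\it jets}
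\[
h_1,\dots,h_m,\qquad H^{(i)}(\delta_j)\quad(0\leq i<m).
\]
Consider the following linear forms, which are linearly independent:
\[
x_1,\dots,x_m,\qquad L_j=\sum_k\frac{\delta_j^kx_k}{k},\qquad \xi_{ij}=\sum_kk^{i-1}\delta_j^kx_k\quad(1\leq i<m).
\]
We have $H(\delta_j)=e^{L_j}$. The $h_k$ and the ratios $H^{(i)}(\delta_j)/H(\delta_j)$ are obtained from the $x_k$ and the $\xi_{ij}$ by an invertible triangular polynomial substitution. So the jets take all values with $H(\delta_j)\neq0$, and
\[
D=\sum_\alpha P_\alpha(x_1,\dots,x_m,\xi)\,\exp\sum_j\alpha_jL_j ,
\]
where the $P_\alpha$ are polynomials and the $\alpha_j$ are integers between $0$ and $m$.

Thus $P$ and $D$ depend on finitely many linear forms, and we view them on a finite-dimensional space. Both have a simple zero on the first axis at $1/Y_0$. By \eqref{root} and \eqref{P}, their zero sets agree near this point. Hence $D$ vanishes on the whole irreducible hypersurface $Z=\{P=0\}$. Define rational functions on $Z$ by
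\[
a_k=k\,\frac{\partial P/\partial x_k}{\partial P/\partial x_1}.
\]

\begin{lemm}\label{group}
The nonzero $a_k$ lie in a finitely generated multiplicative group.
\end{lemm}

\begin{proof}
Near the point above, $Z$ has the equation $\log x_1+F(x_2/x_1^2,x_3/x_1^3,\dots)=0$. So $a_k=Y^{k-1}b_k/b_1$ as series in $p$. By Proposition~\ref{relations}, we have $a_\lambda=a_\mu\ne0$ whenever $\lambda\approx\mu$ in $\Lambda$.

By Proposition~\ref{iso}, the field generated by the $F_\lambda$ with $\lambda\neq\emptyset$ is isomorphic to a subfield of $\QQ(t)$. So it is generated by finitely many nonzero $F_\lambda$. Let $\Lambda'$ be the monoid generated by their indices. Each nonzero $F_\lambda$ satisfies a relation $F_\lambda Q_1=Q_2$, where $Q_1$ and $Q_2$ are polynomials in these generators with nonzero values. Splitting this relation into classes, we find $\nu,\nu'\in\Lambda'$ with $\lambda+\nu\approx\nu'$. Then $a_\lambda=a_{\nu'}/a_\nu$. So the $a_\lambda$ with $\lambda\in\Lambda$ lie in a finitely generated group.

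Since $P$ depends on finitely many linear forms, the series $a_k$ span a finite-dimensional space. Their lowest monomials $p_\nu$, for a monomial order refining $|\nu|$, therefore form a finite set. If $k\geq2$ and $p_\nu$ is the lowest monomial of $a_k$, it is also that of $b_k$. Then $F_{\nu+(k)}\neq0$ and $a_k=a_{\nu+(k)}/a_\nu$, which proves the lemma.
\end{proof}

We recall a standard fact. If regular functions on $Z$ have pairwise nonconstant differences, their exponentials are linearly independent over $\CC(Z)$. Indeed, differentiating a shortest relation would show that $e^L$ is rational for some nonconstant regular $L$. This is impossible, since on a curve $dL$ has a multiple pole, while the logarithmic differential of a rational function has only simple poles.

As $D$ vanishes on $Z$, there are two cases. Either $P$ divides every $P_\alpha$, or a nontrivial integer combination of the $L_j$, with coefficients bounded by $m$, is constant on $Z$.

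\subsection{First case}

Suppose that $P$ divides every $P_\alpha$. Then $P$ is a polynomial in $x_1,\dots,x_m$ and the $\xi_{ij}$. For $k>m$ we get
\[
a_k=\sum_j\sum_{i\geq1}k^i\,\delta_j^k\;\frac{\partial P/\partial\xi_{ij}}{\partial P/\partial x_1}.
\]
This sequence is linearly recurrent, and every term carries a positive power of $k$. So it can be geometric on an arithmetic progression only if it is zero there. By Lemma~\ref{group} and Theorem~\ref{polya}, it is eventually zero. Hence each $\partial P/\partial\xi_{ij}$ vanishes on $Z$, and so vanishes identically. Thus $P$ is a polynomial in $x_1,\dots,x_m$, or equivalently in $h_1,\dots,h_m$.

It follows that $P$ divides $D$ as a polynomial in the jets. Specialize these to the jets of $H(u)=1+zu$. Then $D=\det(1-zA_0)=1-z$. Also $x_k=(-1)^{k-1}z^k$, so $P=1-Y_0z+O(z^2)$ by \eqref{P}. This forces $Y_0=1$, contrary to the choice of $\tau$. So the first case does not occur.

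\subsection{Second case}

We now know that $Z$ is a hyperplane $\sum r_jL_j=c$, where the integers $r_j$ have greatest common divisor $1$ and $|r_j|\leq m$. We have $c\neq0$ since $P(0)=1$. Also $c=\sum r_j\delta_j/Y_0$ is small, because $\tau$ is small and $\Delta$ is nilpotent at $t=0$. So $q=e^c$ satisfies $q^2\neq1$.

As a polynomial in the jets, $D$ is divisible by the irreducible binomial
\[
\prod_{r_j>0}H(\delta_j)^{r_j}-q\prod_{r_j<0}H(\delta_j)^{-r_j}.
\]
Put
\[
Q_+(z)=\prod_{r_j>0}(1+\delta_jz)^{r_j},\qquad Q_-(z)=\prod_{r_j<0}(1+\delta_jz)^{-r_j}.
\]
Specializing again to $H(u)=1+zu$, we see that $Q_+-qQ_-$ divides $1-z$.

There is a symmetric statement. Write $1/H(u)=1-\sum_{k\geq1}h'_ku^k$. From $A_0=A_1-\Delta$ we get
\[
1-X=H(\Delta)\Big(1-\sum_{k\geq1} h'_k\Delta^{k-1}A_1\Big).
\]
The matrix $H(\Delta)$ is invertible. So the determinant of the last factor, which is a polynomial in the jets of $1/H$, vanishes on $Z$ and is divisible by the corresponding binomial. Specializing to $1/H(u)=1-zu$, we see that $qQ_+(-z)-Q_-(-z)$ divides $\det(1-zA_1)$.

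So $Q_+-qQ_-$ and $qQ_+-Q_-$ both have degree at most $1$. As $q^2\neq1$, the same holds for $Q_+$ and $Q_-$. Hence $\sum r_jL_j=\log H(\delta)-\log H(\delta')$ for two distinct numbers $\delta,\delta'$, one of which may be zero. This gives
\begin{equation}\label{ak}
a_k=\frac{\delta^k-\delta'^k}{\delta-\delta'} .
\end{equation}
By Lemma~\ref{group} and Theorem~\ref{polya}, either $\delta\delta'=0$ or $\delta/\delta'$ is a root of unity.

\subsection{Proof of Proposition~\ref{bulk}}\label{sec:finish}

Let $\eta_k=a_kY_0^{1-k}$. The equation of the hyperplane $Z$ reads
\begin{equation}\label{hyperplane}
\sum_{k\geq1}\frac{\eta_kp_k}{k}\,(Y/Y_0)^{-k}=1 .
\end{equation}
Its linear terms show that $\eta_k=kF_{(k)}$ for $k\geq2$. By \eqref{ak}, one of the following holds.
\begin{itemize}
\item[(a)] We have $\eta_k=c_k\eta^{k-1}$, where $\eta=\eta_2\neq0$ and the $c_k$ are algebraic numbers.
\item[(b)] We have $\eta_{2j}=0$ and $\eta_{2j+1}=\eta^j$, where $\eta=\eta_3\neq0$. This is the case $\delta'=-\delta$.
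\end{itemize}
By the choice of $\tau$, these identities and \eqref{hyperplane} hold between power series in $t$. We let $t$ vary again.

Equation \eqref{hyperplane} determines $F-F_\emptyset$ as a power series in $\eta$ whose coefficients are polynomials in $p$. Its first term is $\eta p_2/2$ in case (a), and $\eta p_3/3$ in case (b).

Use $h_2,h_3,\dots$ as coordinates, so that $p_2=2h_2-1$ and $p_3=3h_3-3h_2+1$. At the point $h_2=h_3=\dots=0$, the definition of $\Gamma$ gives
\[
F=0,\qquad \partial F/\partial h_2=\exp(v_{\{0\}})-1 .
\]
The first equality shows that $F_\emptyset$ is also a power series in $\eta$. The second gives $\exp(v_{\{0\}})-1=\pm\eta+O(\eta^2)$, with the sign $+$ in case (a) and $-$ in case (b). So $\eta$, and hence $F_\emptyset$, is a power series in the single linear form $v_{\{0\}}(t)$. By Lemma~\ref{variance}, we get $s=1$.

Rescale so that $v_{\{0\}}=t$ and $\eta=\pm t+O(t^2)$. By Proposition~\ref{iso}, the lowest term of $\eta$ has weight exactly $1$ in case (a), and exactly $2$ in case (b). In case (a) we get $d_1=1$, so $v_1=N_{\{0\}}$.

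In case (b) we get $d_1=2$, so $v_1=N_{\{0\}}+\sum_{j\geq1}e_jN_{\{0,j\}}$ for some rational numbers $e_j$. The coefficient of $t$ in $\eta=3F_{(3)}$ is $e_1$, so $e_1=-1$. Since $b_2=0$, Proposition~\ref{relations} provides $\gamma\in\cS$ with $\gamma(\pi_{(3)})\neq\gamma(\pi_{(2,2)})$. The element $T_\gamma f_1$ is local and lies in $\cA$, so its bulk part is proportional to $v_1$. By (P1), its coefficients on $N_{\{0,1\}}$ and on $N_{\{0,j\}}$ for $j\geq2$ are $-\gamma(\pi_{(3)})$ and $\gamma(\pi_{(2,2)})e_j$. Hence $e_j=0$ for $j\geq2$. \qed

\section{Determination of the end corrections}\label{sec:ends}

By Proposition~\ref{bulk}, $\st$ is equivalent to $(\kappa,g+\chi)$, where $g$ is $\des$ or $\pk$, and $\chi$ is an end function with integer values. Choose $r$ so that $\kappa$ and $\chi$ depend only on $y_1,\dots,y_r,y_{n-r},\dots,y_{n-1}$. We call these values the {\it ends} of a permutation.

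\subsection{The capacity of a permutation}

If $g=\des$, a {\it break} is a descent, and runs are increasing runs. If $g=\pk$, a break is a peak or a valley, and runs are alternating runs. A break is {\it outer} if it can be read from the ends, and {\it inner} otherwise.

The {\it capacity} of a permutation is one more than its number of inner breaks. The ends and the capacity determine $\st$. The capacities occurring in one class differ by a bounded amount.

In this section all capacities stay bounded while $n\in I$ is large. A permutation is {\it spread} if its inner breaks are at distance at least $\sqrt n$ from each other and from $1$ and $n$. A spread permutation of capacity $k$ has exactly $k$ {\it long} runs, that is, of length at least $\sqrt n$. Every permutation has the same ends and capacity as a spread one.

\begin{lemm}\label{capacity}
A spread permutation that is a product of permutations of capacities $k_1,\dots,k_j$ has capacity at most $k_1\cdots k_j$.
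\end{lemm}

\begin{proof}
For a permutation of capacity $k$, we can partition $[n]$ into boundedly many singletons and $k$ intervals on which it is monotone (increasing if $g=\des$). By taking preimages, the product has such a partition with at most $k_1\cdots k_j$ intervals. Each long run contains one of these intervals.
\end{proof}

\begin{lemm}\label{outer}
Let $\mathfrak C$ be a class of $\st$ whose largest capacity is $k\geq3$. Then its members of capacity $k$ have no outer break.
\end{lemm}

\begin{proof}
Suppose that a spread $\alpha\in\mathfrak C$ has capacity $k$ and an outer break. Colour the positions outside its long runs {\it middle}. In each long run, colour the half with smaller values {\it low}, and the other half {\it high}. Without changing the up-down word, we may assume that low values are smaller than middle values, and these are smaller than high values. The positions form consecutive intervals $J_0,J_1,\dots,J_{2k+1}$, where $J_1,\dots,J_{2k}$ are the halves. The intervals $J_0$ and $J_{2k+1}$ are middle, and not both empty.

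Choose $\beta$ with the same up-down word as $\alpha$, so that:
\begin{itemize}
\item each long run takes at least $r+2$ values in each of $J_1,\dots,J_{2k}$;
\item the second long run takes all the values in $J_0$ and $J_{2k+1}$;
\item the positions outside the long runs take values in the same interval, $J_1$ or $J_{2k}$, as the nearest extremity of a long run.
\end{itemize}
This is possible because the long runs and the intervals $J_1,\dots,J_{2k}$ are all large.

Read the colours of the values of $\alpha\beta$. Each long run of $\beta$ reproduces, forwards or backwards, the colours of the $k$ long runs of $\alpha$. The low and high colours alone therefore force $k^2-1$ inner breaks. A middle colour also occurs at a junction between two long runs of $\beta$. It lies between a high and a low if $g=\des$, and between two equal colours if $g=\pk$. In both cases it forces another inner break. So $\alpha\beta$ has capacity greater than $k^2$.

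The square of the class sum of $\mathfrak C$ is positive at $\alpha\beta$, hence on its whole class. This class contains a spread permutation of capacity greater than $k^2$, which contradicts Lemma~\ref{capacity}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\mathfrak C$ be a class whose largest capacity $k$ is large in terms of $r$ and $\chi$. By Lemma~\ref{outer}, its members of capacity $k$ are the permutations with $k$ runs and no outer break, subject when $g=\pk$ to the direction of the first run lying in a nonempty set $\Theta\subseteq\{+,-\}$.

If $g=\des$, put $V_{\mathfrak C}=B_k$ and $s_{\mathfrak C}=\des$. If $g=\pk$, put
\[
V_{\mathfrak C}=2^{1-k}\sum_{\varepsilon\in\Theta}V_k^\varepsilon .
\]
In this case, let $s_{\mathfrak C}$ be the statistic attached to $V_k^\varepsilon$ by (R1) if $\Theta=\{\varepsilon\}$, and let $s_{\mathfrak C}=\run$ if $\Theta=\{+,-\}$. Then $V_{\mathfrak C}$ is a function of $s_{\mathfrak C}$. By (R2), it agrees with the indicator function $1_{\mathfrak C}$ on all permutations of capacity at least $k$.

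We first show that $\st$ determines $s_{\mathfrak C}$. By Lemma~\ref{capacity}, the cubes $1_{\mathfrak C}^{*3}$ and $V_{\mathfrak C}^{*3}$ agree on spread permutations of capacity greater than $k^3-k^2$. Both depend only on the ends and the capacity. So $V_{\mathfrak C}^{*3}$ is a function of $\st$ on the permutations whose capacity lies in the interval
\[
(k^3-k^2,\ k^3-2r-1].
\]

By (R3), $V_{\mathfrak C}^{*3}$ is $B_{k^3}$ or a positive multiple of $\sum_{\varepsilon\in\Theta}V^\varepsilon_{k^3}$. On this interval and for large $n$, the functions $B_{k^3}$ and $V_{k^3}^\varepsilon$ are positive and strictly decreasing in their statistics. For $V_{k^3}^\varepsilon$, lowering the statistic by one frees two factors, which can be used to insert a factor of length at most $1$ anywhere. This multiplies the number of cuttings by a quantity of order $n$. When $\Theta=\{+,-\}$, the two statistics in (R1) differ by at most $1$, so the sum is strictly decreasing in $\run$. Hence $\st$ determines $s_{\mathfrak C}$ on the interval.

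Now $s_{\mathfrak C}-a(g+\chi)$ is an end function, where $a=2$ if $s_{\mathfrak C}=\run$ and $a=1$ otherwise. As the interval is long, any two ends with the same $\kappa$ occur together in a class within it. So this end function depends only on $\kappa$, and $\st$ determines $s_{\mathfrak C}$ on all permutations. If $s_{\mathfrak C}=\rpk$, the same argument with squares instead of cubes shows that $\st$ also determines $\lpk$.

Let $\st'$ be the tuple of all the statistics obtained in this way. Suppose that two classes $\mathfrak C$ and $\mathfrak C'$ as above have the same value of $\st'$. Since $V_{\mathfrak C}$ is a function of $\st'$, it is nonzero on all of $\mathfrak C'$. Likewise $V_{\mathfrak C'}$ is nonzero on all of $\mathfrak C$. By (R2), or by the formula for $B_k$, the two classes have the same $k$ and the same $\Theta$. So they meet, and $\mathfrak C=\mathfrak C'$.

Thus $\st$ and $\st'$ have the same classes when $g$ is large but bounded. For either statistic, whether two permutations have the same value depends only on their ends and on the difference of their values of $g$. So $\st$ and $\st'$ are equivalent.

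If $g=\des$, then $\st'=\des$. If $g=\pk$, we may replace $(\lpk,\rpk)$ by $(\lpk,\run)$, so $\st'$ is given by a nonempty subset of $\{\pk,\val,\run,\lpk\}$. Any two of $\pk$, $\val$ and $\run$ determine the third. This leaves exactly the last nine statistics of \eqref{list}. \qed

\end{document}
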